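# A uniform central limit theorem for the characters of the infinite symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen inequality for the random character values attached to a point $\omega$ of the Thoma simplex, with a constant that does not depend on $\omega$. It contains the central limit theorems of Méliot and Kerov, and gives in Kerov's theorem the rate $n^{-1/2}$ conjectured by Fulman. For cycles, we find the exact worst-case speed of convergence, we characterize the sequences $(\omega_n)$ with gaussian fluctuations, and we identify the other limit laws. The characterization extends to all permutations when $\beta=0$. We also prove Méliot's conjecture on the fluctuations of rows and columns.

The extremal characters $\chi^\omega$ of $\mathfrak S_\infty$ are indexed by the **Thoma simplex** $\Omega$. Its points are the pairs $\omega=(\alpha,\beta)$ of non-increasing non-negative sequences with $\gamma=1-\sum\alpha_i-\sum\beta_j\ge0$. Put
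$$\nu_\omega=\sum_i\alpha_i\delta_{\alpha_i}+\sum_j\beta_j\delta_{-\beta_j}+\gamma\delta_0,\qquad p_k=\int x^{k-1}d\nu_\omega,$$
$$v_k=p_{2k-1}-p_k^2,\qquad \varepsilon=\max(\alpha_1,\beta_1).$$
Then $\chi^\omega(\sigma)$ is the product of the $p_k$ over the cycle lengths of $\sigma$. It is also the mean of the normalized character $\chi^\lambda(\sigma)$, when $\lambda$ is a random partition of $n$ with law $\mathbb P_{n,\omega}[\lambda]=(\dim\lambda)\,s_\lambda(\omega)$. We write $c_k$ for a $k$-cycle, and $|\sigma|$ for the least number of transpositions with product $\sigma$.

Méliot [Mél11] proved that for fixed $\omega$, the variables $\sqrt n\,(\chi^\lambda(\sigma)-\chi^\omega(\sigma))$ have a joint gaussian limit, of variance $k^2v_k$ when $\sigma=c_k$. He asked what happens when $\omega$ tends to $0$ with $n$. Féray, Méliot and Nikeghbali [FMN16, FMN20] developed Kolmogorov bounds of order $n^{-1/2}(n\operatorname{Var})^{-3/2}$, which deteriorate when the limiting variance vanishes. Cycles are also known to be asymptotically gaussian when $\omega=0$ (Kerov [Ker93]) and when $\varepsilon=O(n^{-1/2})$ (Śniady [Śni06]). At $\omega=0$, Fulman [Ful08] obtained the rate $n^{-1/4}$ and conjectured $n^{-1/2}$, the case $k=2$ being due to Shao and Su [SS06].

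Let $d_{\rm Kol}(F)$ be the Kolmogorov distance between $(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$ and $\mathcal N(0,1)$. We call $F$ **asymptotically normal** if this distance tends to $0$. Our main result, Theorem 7, states that for all $n$ and all $\omega$,
$$d_{\rm Kol}(\chi^\lambda(\sigma))\le C_\sigma\,\frac{(\varepsilon+n^{-1/2})^{|\sigma|}}{n\sqrt{\operatorname{Var}\chi^\lambda(\sigma)}},$$
and similarly for linear combinations of character values.

For cycles this is sharp in two ways. First, the bound tends to $0$ along a sequence $(\omega_n)$ exactly when $\chi^\lambda(c_k)$ is asymptotically normal, and this happens if and only if $\varepsilon^{-1}+nv_k\to\infty$ (Theorem 12). Second, for $n^{-1/2}\le e\le1$ it gives the true worst-case speed (Theorem 13):
$$\sup_{\varepsilon(\omega)\le e}d_{\rm Kol}(\chi^\lambda(c_k))\asymp e+\min\left(n^{k/2-1}e^{k-1},\ n^{-k/(4k-2)}\right).$$

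Sections 1 and 2 treat character values as non-commutative $U$-statistics, and Section 3 applies Stein's method to them. Sections 4 and 5 concern cycles, and Section 6 products of cycles (Theorem 15). Section 7, which is independent of the others, concerns rows and columns (Theorem 16).

Throughout, $[n]=\{1,\dots,n\}$ and $n^{\downarrow j}=n(n-1)\cdots(n-j+1)$. Unless a sequence of parameters has been fixed, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the size of the permutations.

## 1. A non-commutative Hoeffding decomposition

The tensor model below is classical [Was81, Oko97]. Related conditional expectations are studied in [GK10], and the Hoeffding decomposition for product states is due to Guţă and Butucea [GB10].

### 1.1. The tensor model

Call $\omega$ **finite** if $\gamma=0$ and finitely many coordinates are non-zero. Finite points are dense in $\Omega$ for the coordinatewise topology. The quantities $p_k$, $\varepsilon$ and $\mathbb P_{n,\omega}[\lambda]$ are continuous in $\omega$, and so is $d_{\rm Kol}(F)$ wherever $\operatorname{Var}F>0$. It therefore suffices to prove our uniform inequalities for finite $\omega$.

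Let $\mathcal H$ have an orthonormal basis with an even vector for each $\alpha_i>0$ and an odd vector for each $\beta_j>0$. Let $\rho$ and $x$ be diagonal, with entries $(\alpha_i,\beta_j)$ and $(\alpha_i,-\beta_j)$. The group $\mathfrak S_n$ permutes the factors of $\mathcal H^{\otimes n}$, with a sign whenever two odd vectors cross. Let $x_i$ be $x$ acting on the $i$-th factor.

For $S\subset[n]$, let $\mathscr A_S$ be the $*$-algebra spanned by the $x^a\pi$, where $\pi\in\mathfrak S(S)$ and $x^a=\prod_{i\in S}x_i^{a_i}$. Since $\rho^{\otimes n}$ commutes with $\mathscr A_{[n]}$, the state $\tau(Y)=\operatorname{tr}(\rho^{\otimes n}Y)$ is a faithful trace on this algebra. Summing over basis tensors gives
$$\tau(x^a\pi)=\prod_{c\text{ cycle of }\pi}p_{\#c+\sum_{i\in c}a_i}.\tag{1}$$
In particular, the law under $\tau$ of a central element of $\mathbb R\mathfrak S_n$ is the law under $\mathbb P_{n,\omega}$ of its eigenvalue on the irreducible module $\lambda$. We identify the element with this random variable.

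Write $\|Y\|_2^2=\tau(Y^*Y)$, and $\|Y\|_\infty$ for the operator norm, so that $\|x^a\|_\infty=\varepsilon^{\sum a_i}$. Elements with disjoint supports commute and satisfy $\|YY'\|_2=\|Y\|_2\|Y'\|_2$.

### 1.2. Conditional expectations

Let $E_i$ be the orthogonal projection onto $\mathscr A_{[n]\setminus i}$. It preserves adjoints, and it is a bimodule map over this subalgebra.

**Lemma 1.** *If $\pi(i)=i$, one obtains $E_i(x^a\pi)$ by replacing $x_i^{a_i}$ with $p_{a_i+1}$. If $\pi(i)=l\ne i$, one obtains it by replacing $x_i^{a_i}$ with $x_l^{a_i+1}$ and erasing $i$ from its cycle.*

*Proof.* For $Y\in\mathscr A_{[n]\setminus i}$, formula (1) gives $\tau(x_i^mY)=p_{m+1}\tau(Y)$ and $\tau(Y(i\,l))=\tau(x_lY)$. Hence $E_i(x_i^m)=p_{m+1}$ and $E_i((i\,l))=x_l$. We conclude with the bimodule property and the identity $x_i^m\pi=(i\,l)\,x_l^m\,(i\,l)\pi$. ∎

Thus $E_i(\mathscr A_S)\subset\mathscr A_{S\setminus i}$. The product $E_I$ of the $E_i$, $i\in I$, taken in any order, is therefore the orthogonal projection onto $\mathscr A_{[n]\setminus I}$. So the $E_i$ commute, and every $Y$ is the orthogonal sum of its **Hoeffding components**
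$$Y_S=\prod_{i\in S}(1-E_i)\prod_{i\notin S}E_i\,Y\in\mathscr A_S .$$
Let $\pi^T$ be the permutation obtained from $\pi$ by erasing the points outside $T$. Lemma 1 gives
$$E_{[n]\setminus T}\,\pi=g\,\pi^T,\qquad\|g\|_\infty\le\varepsilon^{|\pi|-|\pi^T|},\tag{2}$$
where $g$ is a multiple of a monomial in $(x_i)_{i\in T}$.

The next lemma says that a partial contraction of a cycle gains a factor $\varepsilon$. It is the source of the uniformity in $\omega$.

**Lemma 2.** *Let $x^a\pi\in\mathscr A_S$, $Y\in\mathscr A_{S'}$ and $I=S\cap S'$. If $\pi(I)\ne I$, then $\|E_I(x^a\pi Y)\|_2\le\varepsilon\|x^a\|_\infty\|Y\|_2$.*

*Proof.* Choose $l\in S\setminus I$ with $i=\pi(l)\in I$. Then $(i\,l)\pi Y\in\mathscr A_{[n]\setminus l}$, so $Z=\pi Y(i\,l)\in\mathscr A_{[n]\setminus i}$. Write $x^a=g\,x_i^{a_i}$. Then $x^a\pi Y=gZ\,(i\,l)\,x_l^{a_i}$, and its image by $E_i$ is $gZx_l^{a_i+1}$. Since $\|Z\|_2=\|Y\|_2$, the result follows. ∎

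## 2. Observables and their increments

An **observable** is a function $F(\lambda)=\sum_{\sigma\in\mathfrak S_K}a_\sigma\chi^\lambda(\sigma)$ with real coefficients, which may depend on $n$ and $\omega$. We always assume $\operatorname{Var}F>0$, and we set
$$\varrho=\varepsilon+n^{-1/2},\qquad\delta=\delta(F)=\frac{\sum_\sigma|a_\sigma|\,\varrho^{|\sigma|}}{n\sqrt{\operatorname{Var}F}}.$$
In Sections 2 and 3 we normalize $\operatorname{Var}F=1$, so that $1\le\sum|a_\sigma|\le n^K\delta$. We also suppose $n\ge2K$, except in Theorem 7.

### 2.1. Hoeffding components of an observable

Let $W=F-\mathbb EF$. The central element $F$ is obtained by relabelling $\sum a_\sigma\sigma$ with a uniform injection $\phi:[K]\to[n]$ and averaging. Let $W^{(i)}$ be the analogue of $W$ with injections into $[n]\setminus i$, and put $\Delta_i=W-W^{(i)}$. The elements $W$ and $W^{(i)}$ are self-adjoint and commute.

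The $S$-component of a relabelled permutation vanishes unless $S\subset\operatorname{im}\phi$. By Lemma 1 it then depends only on $\psi=\phi^{-1}|_S$, and we denote it by $(\sigma^\psi)_S$. For $|S|=j\ge1$,
$$W_S=\frac1{n^{\downarrow j}}\sum_\sigma a_\sigma\sum_{\psi:S\hookrightarrow[K]}(\sigma^\psi)_S.\tag{3}$$
Comparing with the same formula for $W^{(i)}$, we get
$$\Delta_i=\sum_{S\ni i}W_S-\sum_{S\not\ni i}\frac{|S|}{n-|S|}W_S.\tag{4}$$
Only sets with $1\le|S|\le K$ occur. Since $\sum\|W_S\|_2^2=1$, symmetry gives $\|W_S\|_2\lesssim n^{-|S|/2}$.

**Lemma 3.** *Let $|S|=j$.*

(a) *We have $\|W_S\|_\infty\lesssim\delta\,n^{-(j-1)/2}$. In particular, $\delta\gtrsim n^{-1/2}$.*

(b) *If $Y\in\mathscr A_{S'}$ and $I=S\cap S'$ is a non-empty proper subset of $S$, then $\|E_I(W_SY)\|_2\lesssim\delta\,n^{-j/2}\|Y\|_2$. The same holds for $YW_S$.*

*Proof.* By (2) and (3), $W_S$ is a sum of $O(1)$ terms $g\pi$, with $g$ a multiple of a monomial, $\pi\in\mathfrak S(S)$, and
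$$\|g\|_\infty\lesssim\delta\,n^{1-j}\varrho^{-|\pi|}.$$
The bound (a) follows from $|\pi|\le j-1$ and $\varrho^{-1}\le\sqrt n$. Summing its square over $S$ gives $1\lesssim n\delta^2$.

For (b), the operator norm suffices when $|\pi|\le j-2$. Otherwise $\pi$ is a $j$-cycle, and Lemma 2 provides an extra factor $\varepsilon\le\varrho$. For $YW_S$, take adjoints. ∎

### 2.2. Concentration of quadratic sums

**Proposition 4.** *Let $T=\sum c(S,S')W_SW_{S'}$, where $|c(S,S')|\lesssim1$, and $|c(S,S')|\lesssim1/n$ if $S\cap S'=\emptyset$. Then $\|T-\tau(T)\|_2\lesssim\delta$.*

*Proof.* Fix $U\ne\emptyset$. The component $(W_SW_{S'})_U$ vanishes unless $S\triangle S'\subset U\subset S\cup S'$. In that case put $I=(S\cap S')\setminus U$ and $J=S\cap S'\cap U$, so that $|U|+2|I|=|S|+|S'|-|J|$. We claim that
$$|c(S,S')|\,\|(W_SW_{S'})_U\|_2\lesssim\delta\,n^{-|U|/2-|I|}.\tag{5}$$

- If $S\cap S'=\emptyset$, use $\|W_SW_{S'}\|_2=\|W_S\|_2\|W_{S'}\|_2$ and $1/n\lesssim\delta$.
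- If $J\ne\emptyset$, bound the norm by $\|W_S\|_\infty\|W_{S'}\|_2$ and use Lemma 3(a).
- Otherwise $I=S\cap S'\neq\emptyset$. As $U\neq\emptyset$, it is a proper subset of $S$ or of $S'$. Bound the norm by $\|E_I(W_SW_{S'})\|_2$ and use Lemma 3(b).

Given $U$ and $|I|$, there are $O(n^{|I|})$ pairs $(S,S')$. Hence $\|T_U\|_2^2\lesssim\delta^2n^{-|U|}$. Now sum over the sets $U$ of size at most $2K$. ∎

### 2.3. Removing one box

**Lemma 5.** *There are a central projection $\Pi$ of $\mathbb R\mathfrak S_n$ and a number $\eta\asymp\delta$ such that $\tau(1-\Pi)\le2^{1-100\sqrt n}$ and $\|\Pi\Delta_i\|_\infty\le\eta$ for all $i$.*

*Proof.* Let $m=\lceil100n\varrho\rceil$, and let $\Pi$ be the indicator of $\max(\lambda_1,\lambda_1')<m$. The sum of the symmetrizing projections of the $m$-subsets of $[n]$ is central and non-negative. If $\lambda_1\ge m$, these projections are non-zero on the module $\lambda$, so their sum is at least $1$ there. Hence $\mathbb P[\lambda_1\ge m]\le\binom nm h_m(\omega)$. For $0\le t\varepsilon\le1/2$,
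$$\sum_j h_j(\omega)t^j=\exp(\gamma t)\prod_i\frac{1+\beta_it}{1-\alpha_it}\le\exp(2t).$$
Taking $t=(1/m+2\varepsilon)^{-1}$ gives
$$\mathbb P[\lambda_1\ge m]\le\left(\mathrm e^3\left(\frac n{m^2}+\frac{2n\varepsilon}m\right)\right)^m\le2^{-m}.$$
Columns are treated by exchanging $\alpha$ and $\beta$.

We now use the formula of Féray and Śniady [FŚ11, Theorem 2]:
$$n^{\downarrow K}\chi^\lambda(\sigma)=\sum_{\substack{\sigma_1,\sigma_2\in\mathfrak S_K\\ \sigma_1\sigma_2=\sigma}}(-1)^{|\sigma_1|}N^\lambda(\sigma_1,\sigma_2).$$
Here $N^\lambda$ counts the maps from $[K]$ to the boxes of $\lambda$ whose column is constant on the cycles of $\sigma_1$ and whose row is constant on those of $\sigma_2$.

Suppose that $\sigma_1$ and $\sigma_2$ have $u$ cycles altogether and generate a group with $o$ orbits. Then $o\le K-|\sigma|$, and Euler's formula gives $u-2o\le|\sigma|$. Choose the image of one point in each orbit, and then the $u-2o$ remaining rows and columns. When $\Pi=1$, this shows that $N^\lambda\le n^{K-|\sigma|}m^{|\sigma|}$. It also shows that at most $Kn^{K-|\sigma|-1}m^{|\sigma|}$ of these maps use a given box. So if $\kappa$ is $\lambda$ with one box removed,
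$$|\chi^\lambda(\sigma)-\chi^\kappa(\sigma)|\lesssim\varrho^{|\sigma|}/n.$$
By the branching rule, the eigenvalues of $\Delta_i$ on the module $\lambda$ are the numbers $F(\lambda)-F(\kappa)$. ∎

## 3. The uniform Berry–Esseen inequality

We use a non-commutative form of Stein couplings [CR10]. The weights $1/|S|$ below are borrowed from the Malliavin–Stein method [NP09], and the truncation of the first row and column from [SS06].

### 3.1. An approximate integration by parts

Put $G_i=\sum_{S\ni i}W_S/|S|$, so that $\sum_iG_i=W$ and $E_iG_i=0$. By (4),
$$\tau\Big(\sum_iG_i\Delta_i\Big)=1,\qquad\tau\Big(\sum_iG_i^2\Big)\le1,\qquad1\le\tau\Big(\sum_i\Delta_i^2\Big)\le2K.\tag{6}$$
Moreover, Proposition 4 applies to these three sums.

**Lemma 6.** *Suppose $\delta\le n$. Let $f$ be a primitive of a function $f'$ with $|f'(w)|\lesssim1+w^2$. Suppose that $|f'(w+t)-f'(w)|\le\varphi(w)$ whenever $|t|\le\eta$. Then*
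$$|\mathbb E[Wf(W)-f'(W)]|\lesssim\mathbb E\varphi(W)+\delta\|\varphi(W)\|_2+\delta\|f'(W)\|_2+\frac1n.$$

*Proof.* Let $R_i=f(W)-f(W^{(i)})-\Delta_if'(W)$. Since $\tau(G_if(W^{(i)}))=0$,
$$\mathbb E[Wf(W)]=\tau\Big(\sum_iG_i\Delta_i\,f'(W)\Big)+\sum_i\tau(G_iR_i).$$
By (6) and Proposition 4, the first term is $\mathbb Ef'(W)+O(\delta\|f'(W)\|_2)$. The norms $\|R_i\|_\infty$ are polynomially bounded in $n$. By Lemma 5, replacing every $R_i$ with $R_i\Pi$ therefore costs $O(1/n)$.

In the commutative algebra generated by $W$, $W^{(i)}$ and $\Pi$, we have $R_i\Pi=\Theta_i\Delta_i\varphi(W)$ with $\|\Theta_i\|_\infty\le1$. Traciality and Cauchy–Schwarz give
$$|\tau(G_iR_i\Pi)|\le\|\varphi(W)^{1/2}G_i\|_2\,\|\Delta_i\varphi(W)^{1/2}\|_2\le\tfrac12\tau\big(\varphi(W)(G_i^2+\Delta_i^2)\big).$$
Sum over $i$, and apply (6) and Proposition 4 again. ∎

### 3.2. The main theorem

**Theorem 7.** *For every $K$ there is a constant $C_K$ such that, for all $n\ge K$, all $\omega\in\Omega$ and all $F=\sum_{\sigma\in\mathfrak S_K}a_\sigma\chi^\lambda(\sigma)$ of positive variance under $\mathbb P_{n,\omega}$,*
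$$d_{\rm Kol}(F)\le C_K\,\frac{\sum_\sigma|a_\sigma|\,(\varepsilon+n^{-1/2})^{|\sigma|}}{n\sqrt{\operatorname{Var}F}}.$$

*Proof.* We may assume $\delta\le1$. Since $\delta\ge n^{-K}$, we may also assume $n\ge2K$. Fix $z\in\mathbb R$. We first show that
$$\mathbb P[|W-z|\le\eta]\lesssim\delta.\tag{7}$$
Let $g(w)=\max(-2\eta,\min(w-z,2\eta))$, and consider
$$B=\sum_i\tau\big(\Delta_i\,(g(W)-g(W^{(i)}))\big).$$
By (4), $\sum_i\Delta_i=0$ and $\|E_i\Delta_i\|_2\le2K/n$. Therefore
$$B=-\sum_i\tau\big(E_i(\Delta_i)\,g(W^{(i)})\big)\le4K\eta.$$
On the other hand, $\Delta_i(g(W)-g(W^{(i)}))$ is non-negative, and it equals $\Delta_i^2$ where $\Pi=1$ and $|W-z|\le\eta$. Hence
$$B\ge\tau\Big(\mathbf 1_{|W-z|\le\eta}\,\Pi\sum_i\Delta_i^2\Big)\ge\mathbb P[|W-z|\le\eta]-O(\delta),$$
by (6), Proposition 4 and Lemma 5. This proves (7).

Now let $f$ be the bounded solution of Stein's equation $f'(w)-wf(w)=\mathbf 1_{w\le z}-\Phi(z)$, where $\Phi$ is the normal distribution function. It satisfies $|f|\le1$ and $|f'|\le1$ [CGS11, Lemma 2.3]. So Lemma 6 applies with
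$$\varphi(w)=\eta(1+|w|)+\mathbf 1_{|w-z|\le\eta}.$$
Together with (7), it gives $|\mathbb P[W\le z]-\Phi(z)|\lesssim\delta$. ∎

*Remark.* For fixed $\omega$ and fixed coefficients, $n\operatorname{Var}F$ converges by (3). Either its limit is $0$, or $\delta=O(n^{-1/2})$. By the Cramér–Wold device we recover Méliot's joint theorem. Characters of the Hecke algebras are linear combinations of ordinary characters [Mél11, §7.1], so Theorem 7 applies to them as well.

### 3.3. Moments and a lower bound

**Proposition 8.** *Fix $D,c>0$, on which the constants may depend. Suppose that $\delta\le D$ and that $n$ is large. Then $\mathbb EW^4\lesssim1$ and $|\mathbb EW^3|\lesssim\delta$. If moreover $|\mathbb EW^3|\ge c\delta$, then $d_{\rm Kol}(F)\gtrsim\delta$.*

*Proof.* Lemma 6 with $f=w^3$ gives $\mathbb EW^4\lesssim1+(\mathbb EW^4)^{1/2}$. With $f=w^2$ it gives $|\mathbb EW^3|\lesssim\delta$.

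Let $\zeta$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $A\ge\max(1,2\eta)$, write $w^2=f_1+f_2$ with $f_1(w)=w^2\zeta(w/A)$. The function $wf_1-f_1'$ has gaussian mean $0$ and total variation $O(A^3)$. Also $|f_2'(w)|\lesssim w^2/A$, and Lemma 6 applies to $f_2$ with $\varphi(w)=O(\eta|w|/A)$. Therefore
$$|\mathbb EW^3|\lesssim A^3d_{\rm Kol}(F)+\delta/A+1/n.$$
Take for $A$ a large constant, and recall that $\delta\gtrsim n^{-1/2}$. ∎

## 4. Limit laws for the values on cycles

### 4.1. The variance

Fix $k\ge2$. Put $s_k^2=\operatorname{Var}\chi^\lambda(c_k)$, $\delta_k=\varrho^{k-1}/(ns_k)$, and
$$r_k(n,\varepsilon)=n^{-1/2}+\varepsilon+\min\left(n^{k/2-1}\varepsilon^{k-1},\ n^{-k/(4k-2)}\right).$$

**Lemma 9.** *For $n\ge2k$, we have $k^2nv_k\le n^2s_k^2\le k^2nv_k+O(1)$. There is $\varepsilon_0(k)>0$ such that, if $\varepsilon<\varepsilon_0$, then $s_k^2\gtrsim n^{-k}$ and $\delta_k\lesssim r_k(n,\varepsilon)$.*

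*Proof.* Let $y_j$ be the projection onto $\mathscr A_{[j]}$ of the average of the $k$-cycles of $[k]$, and let $Q_j=\prod_{i\le j}(1-E_i)$. By (3),
$$s_k^2=\sum_{j=1}^k\binom nj\Big(\frac{k^{\downarrow j}}{n^{\downarrow j}}\Big)^2\|Q_jy_j\|_2^2.\tag{8}$$
By Lemma 1, $y_j$ is the average of the $x^a\pi$, where $\pi$ is a $j$-cycle of $[j]$ and $x^a$ has degree $k-j$. Also $\|Q_jy_j-y_j\|_2\lesssim\varepsilon^{k-j+1}$.

Since $Q_1y_1=x_1^{k-1}-p_k$, the first assertion follows. Since $\|y_k\|_2^2=1/(k-1)!+O(\varepsilon)$, we get $s_k^2\gtrsim n^{-k}$ for small $\varepsilon$. This gives $\delta_k\lesssim n^{-1/2}$ if $\varepsilon\le n^{-1/2}$. Otherwise $\varrho\asymp\varepsilon$, and there are two cases.

1. Suppose $\nu_\omega(|x|\ge\varepsilon/2)\ge1/2$. Then one of the sets $\{\pm x\ge\varepsilon/2\}$ has mass at least $1/4$, so $\|y_2\|_2\gtrsim\varepsilon^{k-2}$. Hence $s_k\gtrsim\varepsilon^{k-2}/n$ and $\delta_k\lesssim\varepsilon$.
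2. Otherwise $v_k\gtrsim\varepsilon^{2k-1}$, because $\nu_\omega$ has an atom of mass at least $\varepsilon$ at $\varepsilon$ or $-\varepsilon$. Hence $\delta_k\lesssim\min(n^{k/2-1}\varepsilon^{k-1},(n\varepsilon)^{-1/2})$. The first term increases with $\varepsilon$, the second decreases, and they cross at the value $n^{-k/(4k-2)}$. ∎

*Example.* At $\omega=0$, we obtain $d_{\rm Kol}(\chi^\lambda(c_k))\le C_kn^{-1/2}$ for every $k$. This is Fulman's conjecture.

### 4.2. Two lemmas on random partitions

The first lemma is a version of Kerov's mixing construction (see [Gor26, §3]). We write $c(\square)$ for the content of a box, and $c^\lambda_{\kappa\mu}$ for the Littlewood–Richardson coefficients.

**Lemma 10.** *Distribute $\gamma$ and the coordinates of $\omega$ between two specializations $\omega',\omega''$ of masses $1-t$ and $t$. The weights $(\dim\lambda)\,c^\lambda_{\kappa\mu}s_\kappa(\omega')s_\mu(\omega'')$ define a coupling such that:*

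- *$\lambda$ has law $\mathbb P_{n,\omega}$ and contains $\kappa$ and $\mu$;*
- *$|\mu|=n-|\kappa|$ is binomial with parameters $(n,t)$;*
- *given their sizes, $\kappa$ and $\mu$ are independent, with the laws attached to the normalizations of $\omega'$ and $\omega''$.*

*Moreover,*
$$\mathbb E\Big[\sum_{\square\in\lambda/\kappa}c(\square)^2\ \Big|\ \kappa,\mu\Big]=\sum_{\square\in\mu}c(\square)^2+|\kappa||\mu|.\tag{9}$$

*Proof.* The marginals follow from the coproduct of Schur functions and from $\sum_\lambda c^\lambda_{\kappa\mu}\dim\lambda=\binom n{|\kappa|}\dim\kappa\dim\mu$.

Put $\Sigma_k(\lambda)=|\lambda|^{\downarrow k}\chi^\lambda(c_k)$. The formula for induced characters gives $\mathbb E[\Sigma_3(\lambda)\mid\kappa,\mu]=\Sigma_3(\kappa)+\Sigma_3(\mu)$. Then (9) follows from the classical identity $\Sigma_3(\lambda)=3\sum_\square c(\square)^2-3\binom{|\lambda|}2$. ∎

Let $\chi^2_f(\xi)$ be the law of $|G+w|^2$, where $G$ is standard gaussian in $\mathbb R^f$ and $|w|^2=\xi$.

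**Lemma 11.** *Let $\kappa\sim\mathbb P_{m,(\alpha,0)}$, where $\alpha_1+\dots+\alpha_a=1$ and $\sqrt{ma}\,(\alpha_i-1/a)\to w_i$ as $m\to\infty$. Then $\frac am\sum_{i\le a}(\kappa_i-m/a)^2$ converges in law to $\chi^2_{a^2-1}(|w|^2)$.*

*Proof.* Let $Y=\sqrt{a/m}\,\operatorname{diag}(\kappa_i-m/a)$. For uniform $\alpha$, $Y$ converges in law to the spectrum of a traceless hermitian matrix $M$ with density proportional to $\exp(-\operatorname{tr}M^2/2)$ [Joh01, Theorem 1.6].

Put $t_i=\log(a\alpha_i)$, and view vectors as diagonal matrices. By the Harish-Chandra–Itzykson–Zuber formula, the density with respect to the uniform case is
$$\frac{s_\kappa(\mathrm e^t)}{s_\kappa(1^a)}=\prod_{i<j}\frac{t_i-t_j}{\mathrm e^{t_i}-\mathrm e^{t_j}}\int_{\mathrm U(a)}\exp\operatorname{tr}\big(U\operatorname{diag}(\kappa_i+a-i)\,U^*t\big)\,dU.$$
We have $\sqrt{m/a}\,t\to w$. Since $\sum\mathrm e^{t_i}=a$, also $\frac ma\sum t_i\to-|w|^2/2$. So the density converges, locally uniformly in $Y$, to
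$$\int\exp\big(\operatorname{tr}(UYU^*w)-|w|^2/2\big)\,dU.$$
This is the density of the spectrum of $M+w$ with respect to that of $M$. Hence $\operatorname{tr}Y^2$ converges in law to $\operatorname{tr}(M+w)^2$. ∎

### 4.3. Gaussian and singular limits

**Theorem 12.** *Let $k\ge2$, and let $\lambda\sim\mathbb P_{n,\omega_n}$ for an arbitrary sequence $(\omega_n)$ with $s_k>0$. The following are equivalent:*

1. *$\varepsilon(\omega_n)^{-1}+nv_k(\omega_n)\to\infty$, with the convention $0^{-1}=\infty$;*
2. *$\delta_k\to0$;*
3. *$\chi^\lambda(c_k)$ is asymptotically normal.*

*If $\varepsilon^{-1}+nv_k$ is bounded, then along a subsequence $n(\chi^\lambda(c_k)-p_k(\omega_n))$ converges in law to*
$$\pm\frac k{(a+b)^{k-1}}\,(Z-\mathbb EZ),\qquad Z=\frac{k-1}2\,\chi^2_{a^2+b^2-1}(\xi)-\operatorname{Poisson}(\theta).$$
*The two terms of $Z$ are independent. Here $\xi,\theta\ge0$, and $a,b\ge0$ are integers with $a+b\ge1$, and $ab=0$ if $k$ is even.*

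*Proof.* By Lemma 9, $\delta_k\lesssim(nv_k)^{-1/2}$, and $\delta_k\lesssim\varepsilon+n^{-1/4}$ if $\varepsilon<\varepsilon_0$. So 1 implies 2, which implies 3 by Theorem 7. From now on, suppose that $\varepsilon^{-1}+nv_k$ is bounded along a subsequence.

*The parameters.* Extract a limit $\omega$ of $\omega_n$. It satisfies $\omega\ne0$ and $v_k(\omega)=0$. So its non-zero coordinates are $a$ coordinates $\alpha_i$ and $b$ coordinates $\beta_j$, all equal to $1/d$ with $d=a+b$. If $k$ is even then $ab=0$, and by transposing $\lambda$ we may assume $b=0$. This accounts for the sign.

Let $q_1,\dots,q_d$ be the corresponding coordinates of $\omega_n$, and put $t=1-\sum q_i$. The identity $v_k=\frac12\iint(x^{k-1}-y^{k-1})^2d\nu_\omega d\nu_\omega$, applied to $\omega_n$, shows that $t=O(1/n)$ and $q_i-q_j=O(n^{-1/2})$. Extracting again, we may suppose that
$$nt\to\theta,\qquad\sqrt{nd}\,(q_i-1/d)\to u_i,\qquad\sum u_i=0.$$
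We set $\xi=|u|^2$.

*The small coordinates.* Use Lemma 10 to separate the $q_i$ from the rest of $\omega_n$. We obtain $\lambda^\circ\subset\lambda$ of size $n-N$, where $N$ converges in law to $\operatorname{Poisson}(\theta)$. By (9), the $N$ boxes of $\lambda/\lambda^\circ$ have contents $O_{\mathbb P}(\sqrt n)$.

*The large coordinates.* Condition on the value of $N$, and use Lemma 10 to separate the $\alpha$'s from the $\beta$'s. We obtain $\kappa,\mu\subset\lambda^\circ$, with at most $a$ rows and at most $b$ columns respectively. The set $\lambda^\circ\setminus(\kappa\cup\mu)$ has $|\kappa\cap\mu|\le ab$ boxes. Moreover, $\lambda^\circ$ is the union of its first $a$ rows and first $b$ columns, since otherwise its Schur function vanishes.

Let $z_1,\dots,z_d$ be the numbers $\lambda^\circ_i-i+\frac12$ for $i\le a$ and $(\lambda^\circ)'_j-j+\frac12$ for $j\le b$. They differ by $O(1)$ from the $\kappa_i$ and the $\mu'_j$. We claim that
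$$Q=\frac dn\sum_i(z_i-n/d)^2\longrightarrow\chi^2_{a^2+b^2-1}(\xi).$$
If $ab=0$, this is Lemma 11. Otherwise let $\bar u$ and $\bar u'$ be the means of $u$ over the two groups, and split $Q$ into sums of squares within the groups and between them.

By Lemma 11, the two groups give $a^2-1$ and $b^2-1$ degrees of freedom, with parameters $\sum_{i\le a}(u_i-\bar u)^2$ and $\sum_{i>a}(u_i-\bar u')^2$. The binomial variable $|\kappa|$ gives one more degree of freedom, with parameter $a\bar u^2+b\bar u'^2$. The first two limits hold conditionally on $|\kappa|$, so the three limits are independent. This proves the claim. It holds for each value of $N$, so $Q$ and $N$ are asymptotically independent.

*The character.* Consider the Frobenius moments
$$f_j(\lambda)=\sum_{\square\in\lambda}\big((c(\square)+\tfrac12)^j-(c(\square)-\tfrac12)^j\big).$$
By [IO02, §3], $\Sigma_k-f_k$ is a polynomial in the $f_j$ of degree at most $k-1$, where $\deg f_j=j$. Our description of $\lambda$ shows that $f_j(\lambda)/n^j\to p_j(\omega)$ in probability. So $(\Sigma_k-f_k)/n^{k-1}$ converges in probability to a constant.

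Since $k$ is odd or $b=0$, summing along rows and columns gives $f_k(\lambda)=\sum z_i^k+o_{\mathbb P}(n^{k-1})$. With probability tending to $1$, $\sum z_i=n-N-(a-b)^2/2$. A Taylor expansion at $n/d$ now yields
$$\frac{\Sigma_k(\lambda)}{n^{k-1}}=C_n+\frac k{d^{k-1}}\Big(\frac{k-1}2Q-N\Big)+o_{\mathbb P}(1),$$
with $C_n$ deterministic. By Lemma 9 the left side has bounded variance, so we may centre both sides. This gives the stated limit.

Finally, $ns_k$ is bounded. If $Z$ is not constant, it is not gaussian by Cramér's theorem, and 3 fails. If $Z$ is constant, then $d=1$ and $\theta=0$. In that case $\lambda$ is a single row or column with probability tending to $1$, and 3 fails again. ∎

In particular, cycles are asymptotically normal whenever $\omega_n\to0$, at any speed. If condition 1 holds for several lengths $k$, Theorem 7 applies to linear combinations of the standardized values. These values are then jointly gaussian in the limit, along any subsequence on which their correlations converge.

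## 5. The exact speed of convergence

**Theorem 13.** *Let $k\ge2$. For $n\ge n_0(k)$ and $n^{-1/2}\le e\le1$,*
$$\sup_{\omega:\ \varepsilon(\omega)\le e,\ s_k>0}d_{\rm Kol}(\chi^\lambda(c_k))\asymp e+\min\left(n^{k/2-1}e^{k-1},\ n^{-k/(4k-2)}\right).$$

*Proof.* The upper bound follows from Theorem 7 and Lemma 9, and it is trivial if $e\ge\varepsilon_0$. For the lower bound we exhibit parameters with $|\mathbb EW^3|\gtrsim\delta_k$, and apply Proposition 8.

Take $\beta=0$, and $d$ coordinates $\alpha_i$ equal to $\varepsilon$. Put $u=d\varepsilon\le1$ and $y=\varepsilon\sqrt n$. A permutation $\pi$ with $l$ non-trivial cycles has $\chi^\omega(\pi)=u^l\varepsilon^{|\pi|}$. So for $r=2,3$, the centred moment $M_r$ of $\Sigma_k$ is a polynomial in $(n,u,\varepsilon)$ of degree at most $r(k-1)$ in $\varepsilon$. Every monomial that contains $\varepsilon$ also contains $u$.

For $y\le1$, Lemmas 3 and 9 give $\delta_k\asymp n^{-1/2}$. Hence $M_2\asymp n^k$, and $|M_3|\lesssim n^{(3k-1)/2}$ by Proposition 8. As $n\to\infty$, the pair $(u,y)$ can approach any point of $(0,1)^2$. It follows that
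$$M_r=n^{1+r(k-1)/2}P_r(u,y,n^{-1/2}),\tag{10}$$
where $P_r$ is a polynomial, with no negative power of its last variable.

The coefficient $c$ of $uy^{3k-3}$ in $P_3(u,y,0)$ is positive. Indeed, the monomial $u\varepsilon^{3k-3}$ arises only from triples of $k$-cycles whose product is a $(3k-2)$-cycle, and the number of these triples is of order $n^{3k-2}$. We now fix a large constant $y_0$ and use three families of parameters.

1. *The term $n^{-1/2}$.* Let $(u,y)$ tend to a point of $(0,1)^2$ at which $P_3(u,y,0)\ne0$. Then $|\mathbb EW^3|\asymp\delta_k\asymp n^{-1/2}$. This settles the case $e\le2y_0n^{-1/2}$, which we exclude from now on.

2. *The minimum.* Take $y=\min(e\sqrt n,n^{1/(4k-2)})\ge y_0$ and $d=\lfloor\sqrt n\,y^{1-2k}\rfloor\ge1$, so that $u\asymp y^{2-2k}$. Then $P_2\lesssim1+uy^{2k-2}\lesssim1$, and $P_2\gtrsim1$ by Lemma 9. Also
$$P_3=uy^{3k-3}\big(c+O(n^{-1/2}+u+y^{-1})\big)+O(1)\asymp y^{k-1}.$$
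Thus $\mathbb EW^3\asymp\delta_k\asymp y^{k-1}n^{-1/2}$, which is the minimum in the statement.

3. *The term $e$.* Take $u=1$ and $\varepsilon=1/d$, with $d\ge2$ fixed at first. The proof of Theorem 12 applies with $a=d$ and $b=\xi=\theta=0$. Its limit is non-degenerate, so $\delta_k$ is bounded, and so is $\mathbb EW^4$ by Proposition 8. Hence
$$n^{-r(k-1)}M_r\to C_r\,\varepsilon^{r(k-1)}(\varepsilon^{-2}-1),\qquad C_r=C_r(k)>0.$$
This holds for infinitely many $\varepsilon$, so it identifies the leading term in $n$ of the polynomial $M_r$. By (10), every other monomial $n^i\varepsilon^j$ satisfies $j\ge2i-r(k-1)-2$. Therefore, uniformly in $d\ge2$ and $y\ge1$,
$$M_r=(n\varepsilon)^{r(k-1)}\varepsilon^{-2}\big(C_r(1-\varepsilon^2)+O(y^{-2})\big).$$
With $d=\max(2,\lceil1/e\rceil)$ we have $y\ge y_0$, and $\mathbb EW^3\asymp\delta_k\asymp e$. ∎

*Remark.* For odd $k$, the rate $n^{-1/2}$ is attained at the Plancherel point itself. Let $\pi_1,\pi_2,\pi_3$ be cycles of length $(k+1)/2$ that share one point and are otherwise disjoint. The $k$-cycles $\pi_1\pi_2^{-1}$, $\pi_2\pi_3^{-1}$ and $\pi_3\pi_1^{-1}$ have product $1$. So $M_3\gtrsim n^{(3k-1)/2}$, and Proposition 8 applies.

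## 6. Products of cycles

Let $\sigma$ be a product of disjoint cycles $\sigma_1,\dots,\sigma_r$ of lengths $k_i\ge2$. Let $m_i$ and $t_i>0$ be the mean and standard deviation of $\chi^\lambda(\sigma_i)$, and put $X^i=(\chi^\lambda(\sigma_i)-m_i)/t_i$. For $L\subset[r]$, put $V_L=\chi^\lambda\big(\prod_{i\in L}(\sigma_i-m_i)/t_i\big)$. Then
$$\chi^\lambda(\sigma)=\sum_{L\subset[r]}\Big(\prod_{i\notin L}m_i\prod_{i\in L}t_i\Big)V_L.\tag{11}$$

### 6.1. Wick products

The next lemma extends the Hermite expansion known at $\omega=0$ [IO02, §6].

**Lemma 14.** *We have $\|V_L\|_2\lesssim1$. If $\delta=\max_i\delta_{k_i}\le1$ and $h\notin L$, then*
$$\Big\|X^hV_L-V_{L\cup h}-\sum_{l\in L}\mathbb E[X^hX^l]\,V_{L\setminus l}\Big\|_2\lesssim\delta.$$

*Proof.* The argument that gave (3) shows that
$$V_L=\sum\big(1+O(1/n)\big)\prod_{l\in L}X^l_{S_l},$$
where the sum runs over families of disjoint non-empty sets. Each product $Y$ in this sum is a Hoeffding component on $S'=\bigcup S_l$, and $\|Y\|_2\lesssim n^{-|S'|/2}$. This gives the first claim.

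Expand $X^hV_L$ into terms $X^h_SY$. Those with $S\cap S'=\emptyset$ give $V_{L\cup h}$, up to $O(1/n)$ in $L^2$. For the others we follow the proof of Proposition 4, now allowing $U=\emptyset$. The components that satisfy the bound (5) add up to $O(\delta)$, and Lemma 3 gives this bound unless $I=S$.

Suppose then that $I=S\subset S'$. Choose $l$ with $S_l\cap S\ne\emptyset$, write $Y=Y'X^l_{S_l}$, and put $Y''=E_{S\setminus S_l}(X^h_SY')$. Then
$$E_S(X^h_SY)=E_{S\cap S_l}(Y''X^l_{S_l}),\qquad\|Y''\|_2\lesssim n^{-(|S|+|S'|-|S_l|)/2}.$$
By Lemma 3(b), the last bound has an extra factor $\delta$ if $S\not\subset S_l$.

If $l$ can be chosen with $S_l\not\subset S$, then Lemma 3(b) applied to $X^l_{S_l}$ gives (5). Otherwise $S$ is a union of sets $S_l$. The factors disjoint from $S$ then come out of $E_S$, and Cauchy–Schwarz gives (5) unless $S=S_l$. The terms with $S=S_l$ add up to $\mathbb E[X^hX^l]\,V_{L\setminus l}$, up to $O(1/n)$ in $L^2$. ∎

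This is the recursion that defines **Wick products**. Suppose that $\delta\to0$ and that the correlations converge, so that $(X^i)$ converges to a gaussian vector $(g_i)$. By induction, the $V_L$ converge jointly in law to the Wick products $:\!\prod_{i\in L}g_i\!:$.

### 6.2. The criterion for all permutations

**Theorem 15.** *Suppose that every $\omega_n$ has $\beta=0$ and $\alpha_1<1$. Then $\chi^\lambda(\sigma)$ is asymptotically normal if and only if*
$$\varepsilon^{-1}+nv_2\to\infty\qquad\text{and}\qquad n^{k_i/2}p_{k_i}+n^{k_j/2}p_{k_j}\to\infty\quad\text{for all }i\ne j.$$

*Proof.* It suffices to argue along subsequences on which all the quantities below converge, possibly to infinity. The measure $\nu_\omega$ lives on $[0,1]$, so the functions $x^j$ are non-negatively correlated under it.

*Suppose that $\varepsilon$ has a positive limit.* Then $m_i\asymp1$, and the second condition holds. Because of the atom at $\varepsilon$, we have $v_k\asymp\int(\varepsilon-x)^2d\nu_\omega\asymp v_2$. By (11) and Lemma 14,
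$$\frac{\chi^\lambda(\sigma)}{\prod m_i}=1+\Lambda+O_{L^2}\big(\max t_i^2\big),\qquad\Lambda=\sum_i\frac{t_i}{m_i}X^i.$$
The Hoeffding components of size $1$ give $\operatorname{Var}\Lambda\gtrsim v_2/n$, while $t_i^2\lesssim v_2/n+n^{-2}$.

If $nv_2\to\infty$, then $n^2\operatorname{Var}\chi^\lambda(\sigma)\to\infty$ and Theorem 7 applies. If $nv_2$ is bounded, the proof of Theorem 12 applies to all the $k_i$ with the same $Q$ and $N$. So $n\Lambda$ has the limit law of $AQ-BN$ after centring, with $A,B>0$. Normality fails as it did there.

*Suppose that $\varepsilon\to0$.* The first condition holds, and $\delta\to0$. In the notation of (8), we have
$$\|y_j\|_2^2\asymp p_{2(k-j)+1},\qquad\|Q_jy_j-y_j\|_2^2\lesssim p_{2(k-j)+3}\lesssim\varepsilon^2\|y_j\|_2^2\quad(j\ge2).$$
The upper bounds come from Lemma 1 and Hölder's inequality. The lower bound holds because the traces (1) are non-negative and the monomial $x_1^{k-j}$ occurs in $y_j$. The same non-negativity, used in the bilinear form of (8), gives $\mathbb E[X^iX^j]\ge-O(\varepsilon)$. We also get
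$$n^{-k}\lesssim s_k^2\lesssim n^{-k}+p_{2k-1}/n\le n^{-k}+p_k^{2-1/k}/n.$$
Hence $\theta_i=\lim t_i/(m_i+t_i)$ vanishes if and only if $n^{k_i/2}p_{k_i}\to\infty$.

If at most one $\theta_i$ is non-zero, the coefficients in (11) with $|L|\ge2$ are negligible compared with the largest one with $|L|=1$. The standard deviation of the linear part is comparable to that coefficient, by the bound on the correlations. The linear part is asymptotically normal by Theorem 7, and so is $\chi^\lambda(\sigma)$.

If $D\ge2$ of the $\theta_i$ are non-zero, then $\chi^\lambda(\sigma)/\prod(m_i+t_i)$ is bounded in $L^2$. It converges in law to a polynomial of degree $D$ in a gaussian vector. Such a polynomial has tails at least $\exp(-Cz^{2/D})$ as $z\to\infty$, so it is not gaussian. ∎

## 7. Rows and columns for an arbitrary parameter

We now fix $\omega$. The fluctuations of rows and columns are known for distinct coordinates [Mél11, Buf12], and for finitely many $\alpha_i$ with $\beta=\gamma=0$ [ITW01, HX13, Mél11]. Méliot conjectured in [Mél11, §6.3] that the description by hermitian brownian motions holds in general. Our proof uses a grouping of letters similar to Bufetov's.

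We recall the model of [KV86] (see [Buf12, §2.1]). Consider the alphabet
$$\mathsf a_1<\mathsf a_2<\dots<\mathsf G<\dots<\mathsf b_2<\mathsf b_1,$$
where $\mathsf a_i$ has mass $\alpha_i$, $\mathsf b_j$ has mass $\beta_j$, and $\mathsf G$ is an interval with diffuse mass $\gamma$. The generalized RSK shape $\lambda(n)$ of the first $n$ letters of an independent sequence has law $\mathbb P_{n,\omega}$. The sum of its first $i$ rows is the largest size of a union of $i$ increasing subwords, in which only the letters $\mathsf a_j$ may be repeated. Reversing the order and exchanging the roles of $\mathsf a$ and $\mathsf b$ transposes the shape.

A **block** $B$ is a maximal group of equal positive coordinates of $\alpha$, or of $\beta$. Let $q_B$ be their value and $d_B$ their number. Let $\lambda^B(n)\in\mathbb R^{d_B}$ list the corresponding rows or columns. Let $\kappa^B(n)$ be the ordinary RSK shape of the subword formed by the letters of $B$, ordered by their indices.

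**Theorem 16.** *For every $\omega\in\Omega$ and every block $B$, almost surely $\lambda^B(n)=\kappa^B(n)+O(\log n)$. Jointly over any finite family of blocks, we have the functional convergence in law*
$$\left(\frac{\lambda^B_i(\lfloor nt\rfloor)-q_Bnt}{\sqrt n}\right)_{t\in[0,1]}\longrightarrow\big(X_B(t)+\sqrt{q_B}\,Y_{B,i}(t)\big)_{t\in[0,1]}.$$
*Here $(X_B)$ is a brownian motion with covariance $\mathbf 1_{B=B'}\,q_B/d_B-q_Bq_{B'}$. The $Y_{B,i}$ are the ordered eigenvalues of a standard brownian motion in the traceless hermitian matrices of size $d_B$, with squared norm $\operatorname{tr}M^2$. The matrix processes are independent of one another and of $(X_B)$.*

*Proof.* By symmetry, let $B=\{\mathsf a_{r+1},\dots,\mathsf a_{r+d}\}$. Let $N(n)$ count the letters $\mathsf a_1,\dots,\mathsf a_r$. For the first assertion it suffices to show that, for $0\le i\le d$,
$$\lambda_1+\dots+\lambda_{r+i}=N+\kappa^B_1+\dots+\kappa^B_i+O(\log n).$$
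The lower bound is clear from the description by subwords.

For the upper bound, cut the alphabet into finitely many intervals of three kinds: the single letters $\mathsf a_1,\dots,\mathsf a_{r+d}$, intervals of mass less than $q_B$, and finitely many single letters $\mathsf b_j$. Take $r+i$ disjoint increasing subwords, and discard their $O(1)$ letters of the third kind. Each subword has a *position* among the remaining intervals, which is a non-decreasing function of time. Cut $[n]$ into $O(1)$ periods on which all the positions are constant.

Call a period *good* if the positions are distinct and consist of $\mathsf a_1,\dots,\mathsf a_r$ and $i$ letters of $B$. By monotonicity, the same $r$ subwords occupy $\mathsf a_1,\dots,\mathsf a_r$ in all good periods. In each other period, replace the positions by those of the last good period before it, or of the first good period if none precedes it. If there is no good period, use any fixed good positions.

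Let each subword now take all the letters equal to its new position. The new subwords are disjoint and increasing, and their total size is at most $N+\kappa_1^B+\dots+\kappa_i^B$. In a modified period, the old set of positions has strictly smaller mass than the new one. The loss is thus at most an increment of one of finitely many random walks with bounded steps and negative drift. By Hoeffding's inequality and the Borel–Cantelli lemma, all these increments within $[n]$ are almost surely at most $O(\log n)$. This proves the first assertion.

By [OC03, BBO05] (see [Mél11, §6.2]), $\kappa^B$ is the Pitman transform of the walk that counts the letters of $B$. This transform is continuous for the uniform norm, is positively homogeneous, and commutes with adding a path $f(t)(1,\dots,1)$. It sends a standard brownian motion in the hyperplane of sum zero to a process distributed as $(Y_{B,i})_i$.

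By Donsker's theorem, the centred and rescaled letter counts converge to a brownian motion with covariance $\mathbf 1_{l=l'}q_l-q_lq_{l'}$, where $q_l$ is the mass of the letter $l$. Its block averages form $(X_B)$. Its components of sum zero in the different blocks have variance $q_B$, and they are independent of one another and of $(X_B)$. The continuous mapping theorem completes the proof. ∎

## Conclusion

We have obtained the following:

1. One Berry–Esseen inequality holds for all observables on the whole Thoma simplex.
2. For cycles, it detects asymptotic normality exactly and gives the optimal worst-case speed. The remaining limit laws are built from a chi-square variable and a Poisson variable.
3. The brownian description of rows and columns holds at every point of $\Omega$.

Two questions are not settled here. For a permutation with several non-trivial cycles, when both $\alpha$ and $\beta$ are non-zero, Theorem 7 gives a sufficient condition for normality but not a characterization, because the linear terms of (11) can cancel. Also, for even $k$ we have not determined whether the rate $n^{-1/2}$ is attained at the point $\omega=0$ itself.
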